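\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\LIP}{\operatorname{LIP}}
\newcommand{\Poly}{\mathsf{Poly}}
\newcommand{\hPoly}{\overline{\mathsf{Poly}}{}}
\newcommand{\hG}{\overline{\Gamma}{}}
\newcommand{\sD}{\mathscr D}
\newcommand{\cU}{\mathcal U}
\newcommand{\ud}{\,\mathrm{d}}

\title[Duality of metric currents and polylipschitz forms]{A short proof of the duality of metric currents and polylipschitz forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Metric currents, polylipschitz forms, Ehrling's inequality}
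\subjclass[2020]{49Q15, 30L99, 46B28}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pankka and Soultanis that the metric currents on a locally compact metric space are the sequentially continuous linear functionals on compactly supported polylipschitz forms. Each form is expanded into one series of elementary forms, a current acts term by term, and the continuity of this action follows from an inequality of Ehrling type.
\end{abstract}

\maketitle

\section{Introduction}

The metric currents of Ambrosio and Kirchheim \cite{AK}, in the local version due to Lang \cite{Lang}, are multilinear functionals on $\sD^k(X)=\LIP_c(X)\times\LIP_\infty(X)^k$. A tuple $(\pi_0,\ldots,\pi_k)$ takes the place of the differential form $\pi_0\,d\pi_1\wedge\cdots\wedge d\pi_k$. Pankka and Soultanis \cite{PS} showed that metric currents, like classical ones, are the continuous linear functionals on a vector space of forms. They use this theory in \cite{PS2} to pull back currents under mappings of bounded length distortion.

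In this note we give a simpler proof of their duality theorem, with the same definitions and in the same generality.

Other spaces of forms have been paired with currents of finite mass by Williams \cite{Wil} and Schioppa \cite{Sch}. More recently, Tak\'a\v{c} \cite[Section 3.2]{Tak} has paired top-dimensional currents in a cube with formal series of Lipschitz tuples, and Bouafia and De Pauw \cite{BDP} have described the metric currents of Euclidean space by tensor products of Lipschitz-free spaces. For polylipschitz forms we know of no proof other than the original one.

\subsection*{The duality theorem}
A polylipschitz $k$-form is a field of germs which is given, near each point, by an absolutely convergent series of tensors $\pi_0\otimes\bar\pi_1\otimes\cdots\otimes\bar\pi_k$. Here the $\pi_l$ are bounded Lipschitz functions and the bar denotes the class modulo constants. The space $\hG^k_c(X)$ of compactly supported forms carries a sequential convergence and an exterior derivative $\bar d$, and each $\pi\in\sD^k(X)$ defines an elementary form $\bar\iota(\pi)\in\hG^k_c(X)$; see Section \ref{sec:forms}. We write $\sD_k(X)$ for the space of metric $k$-currents and $\hG^k_c(X)^*$ for the space of sequentially continuous linear functionals on $\hG^k_c(X)$.

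\begin{theorem}[{\cite[Theorem 1.1]{PS}}]\label{thm:main}
Suppose that $X$ is a locally compact metric space and $k\ge0$ is an integer.
\begin{enumerate}
\item Every $T\in\sD_k(X)$ factors as $T=\widehat T\circ\bar\iota$ for exactly one $\widehat T\in\hG^k_c(X)^*$, and $T\mapsto\widehat T$ is a linear bijection of $\sD_k(X)$ onto $\hG^k_c(X)^*$.
\item If $T_i,T\in\sD_k(X)$ and $T_i\to T$ pointwise on $\sD^k(X)$, then $\widehat T_i\to\widehat T$ pointwise on $\hG^k_c(X)$.
\item If $k\ge1$ and $T\in\sD_k(X)$, then $\widehat{\partial T}=\widehat T\circ\bar d$ on $\hG^{k-1}_c(X)$.
\end{enumerate}
\end{theorem}

\subsection*{Expansions and Ehrling's inequality}
The proof rests on two observations. First, both the forms and their convergence can be described without open covers. Every compactly supported form is a single series $\omega=\sum_j\bar\iota(\pi^j)$, and convergence of forms can be read off from such series (Proposition \ref{prop:exp}). This forces the formula
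\begin{equation}\label{eq:formula}
\widehat T(\omega)=\sum_jT(\pi^j).
\end{equation}
Second, the continuity axiom for $T$ yields an inequality (Lemma \ref{lem:ehrling}), and summing this inequality over $j$ gives the continuity of $\widehat T$.

In \cite{PS}, the functional $\widehat T$ is glued from local functionals. That proof constructs representatives which agree on overlaps by means of fine presheaves (Lemma 5.1 and Proposition 5.4 there), compares three partitions of unity, and develops the sequential continuity of induced maps and of $\bar d$ (Propositions 5.6 and 5.9, Lemma 6.1). The first observation removes these steps. The second replaces the rescaling, diagonal subsequence and dominated convergence argument of \cite[Lemma 7.2]{PS}.

We keep three ideas from \cite{PS}: splitting a form by a partition of unity, linearizing a cut-off current on the projective tensor product, and deriving (2) from uniform boundedness. The representation of sections by global elements is familiar from Alexander--Spanier theory \cite[Chapter 5]{War}, and our series resemble the formal sums of \cite{Tak}. Lemma \ref{lem:ehrling} is a multilinear version of Ehrling's lemma \cite{Ehr}; an analogous inequality is standard for charges, see \cite[Section 3]{Bou}.

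\subsection*{Currents of locally finite mass}
Formula \eqref{eq:formula} also gives the mass estimate \cite[Theorem 1.2]{PS}, as we show in Section \ref{sec:final}. The further extension to partition-continuous forms, \cite[Theorem 1.3]{PS}, is not treated here.

\section{Lipschitz functions and metric currents}

From now on $X$ is a locally compact metric space, $U\subset X$ is open and $K\subset X$ is compact. A property holds \emph{near} a set if it holds in a neighborhood of that set.

\subsection{Lipschitz functions and cut-offs}
Let $\LIP_\infty(U)$ be the Banach space of bounded Lipschitz functions on $U$ with the norm $L(f)=\max\{\Lip(f),\|f\|_\infty\}$. Let $\LIP_K(X)\subset\LIP_\infty(X)$ be the closed subspace of functions supported in $K$, and let $\LIP_c(U)$ be the union of these subspaces over all $K\subset U$. For a tuple $\pi=(\pi_0,\ldots,\pi_k)$ we abbreviate
\[
L(\pi)=L(\pi_0)\cdots L(\pi_k),\qquad \|\pi\|_\infty=\|\pi_0\|_\infty\cdots\|\pi_k\|_\infty\le L(\pi).
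\]

Every open cover $\cU$ of $K$ admits a \emph{partition of unity for $K$}: finitely many nonnegative functions $\varphi_i\in\LIP_c(U_i)$, with $U_i\in\cU$, whose sum is at most $1$ and equals $1$ near $K$. Indeed, cover $K$ by finitely many sets $\{\psi_i>1\}$ with $0\le\psi_i\in\LIP_c(U_i)$, and put $\varphi_i=\psi_i/\max\{1,\sum_m\psi_m\}$.

If $\varphi\in\LIP_c(U)$ and $f\in\LIP_\infty(U)$, then $\varphi f$, extended by zero to $X$, satisfies
\begin{equation}\label{eq:product}
\Lip(\varphi f)\le\Lip(\varphi)\,\|f|_{\spt\varphi}\|_\infty+\|\varphi\|_\infty\Lip(f).
\end{equation}
Given $\varphi\in\LIP_c(U)$, we fix $\chi\in\LIP_c(U)$ equal to $1$ near $\spt\varphi$ and define the \emph{cut-off map}
\[
c_\varphi\colon\LIP_\infty(U)^{k+1}\to\LIP_{\spt\chi}(X)^{k+1},\qquad c_\varphi(\pi)=(\varphi\pi_0,\chi\pi_1,\ldots,\chi\pi_k).
\]
By \eqref{eq:product} there is a constant $M$, independent of $\pi$, such that
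\begin{equation}\label{eq:cut}
L(c_\varphi(\pi))\le M L(\pi),\qquad \|c_\varphi(\pi)\|_\infty\le M\|\pi|_{\spt\chi}\|_\infty.
\end{equation}

\subsection{Metric currents}
We say that $\pi^n\to\pi$ in $\sD^k(X)$ if the functions $\pi^n_l$ have uniformly bounded Lipschitz constants, $\pi_l^n\to\pi_l$ uniformly on compact sets for each $l$, and all $\pi^n_0$ are supported in one compact set. A multilinear map on $\sD^k(X)$ is \emph{local} if it vanishes at $\pi$ whenever some $\pi_l$ with $l\ge1$ is constant near $\spt\pi_0$. By multilinearity, the value of a local map is unchanged when $\pi_1,\ldots,\pi_k$ are replaced by functions that agree with them near $\spt\pi_0$.

A \emph{metric $k$-current} is a multilinear, local and sequentially continuous map $T\colon\sD^k(X)\to\R$. For $k\ge1$, its boundary is the $(k-1)$-current $\partial T(\pi)=T(\chi,\pi)$, where $\chi\in\LIP_c(X)$ is any function equal to $1$ near $\spt\pi_0$; see \cite[Definition 3.4]{Lang}.

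\begin{lemma}\label{lem:ehrling}
Given $T\in\sD_k(X)$, a compact set $K$ and $\varepsilon>0$, there is $C<\infty$ such that
\[
|T(\pi)|\le\varepsilon L(\pi)+C\|\pi\|_\infty\qquad\text{for all }\pi\in\LIP_K(X)^{k+1}.
\]
In particular, $T$ is a bounded multilinear functional on $\LIP_K(X)^{k+1}$.
\end{lemma}

\begin{proof}
Give the closed unit ball $B$ of $\LIP_K(X)$ the uniform metric. It is compact by the Arzel\`a--Ascoli theorem, and $T$ is continuous on $B^{k+1}$. On the compact set $\{\pi\in B^{k+1}:|T(\pi)|\ge\varepsilon\}$ no entry of $\pi$ is the zero function, so $|T(\pi)|/\|\pi\|_\infty$ is continuous there and has an upper bound $C\ge0$. Thus $|T(\pi)|\le\varepsilon+C\|\pi\|_\infty$ on $B^{k+1}$. Now rescale each entry.
\end{proof}

\section{Polylipschitz forms and their expansions}\label{sec:forms}

The first two subsections restate the definitions of \cite[Sections 4--6]{PS}.

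\subsection{Homogeneous polylipschitz functions}
Let $\overline{\LIP}_\infty(U)$ be the quotient of the Banach space $\LIP_\infty(U)$ by the constants. The spaces of \emph{polylipschitz} and \emph{homogeneous polylipschitz functions} are the completed projective tensor products
\[
\Poly^k(U)=\LIP_\infty(U)^{\hat\otimes(k+1)},\qquad
\hPoly^k(U)=\LIP_\infty(U)\,\hat\otimes\,\overline{\LIP}_\infty(U)^{\hat\otimes k},
\]
the second being a quotient of the first. All identities between tensors are meant in these Banach spaces; the identification of tensors with functions on $U^{k+1}$ made in \cite{PS} is not used. For $\pi\in\LIP_\infty(U)^{k+1}$ put $\bar\jmath(\pi)=\pi_0\otimes\bar\pi_1\otimes\cdots\otimes\bar\pi_k$.

We need the two basic properties of projective tensor products \cite[Proposition 2.8 and Theorem 2.9]{Ryan}. Combined with the definition of the quotient norm, they read as follows.
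\begin{itemize}
\item[(P1)] Each element of $\hPoly^k(U)$ is a sum $\sum_j\bar\jmath(\pi^j)$ with $\sum_jL(\pi^j)<\infty$.
\item[(P2)] A bounded multilinear map from $\LIP_\infty(U)^{k+1}$ to a Banach space, which vanishes whenever one of its last $k$ arguments is constant, equals $A\circ\bar\jmath$ for a unique bounded linear map $A$ on $\hPoly^k(U)$.
\end{itemize}
By (P2), the formulas
\begin{equation}\label{eq:ops}
\bar\jmath(\pi)|_V=\bar\jmath(\pi|_V),\qquad
\varphi\,\bar\jmath(\pi)=\bar\jmath(\varphi\pi_0,\pi_1,\ldots,\pi_k),\qquad
\bar d\,\bar\jmath(\pi)=\bar\jmath(1,\pi)
\end{equation}
define bounded operators: restriction to an open set $V\subset U$, multiplication by $\varphi\in\LIP_\infty(X)$, and the exterior derivative. In \cite{PS}, $\bar d$ is introduced through the Alexander--Spanier coboundary, which inserts the factor $1$ in each position with alternating signs. This is the same operator, because $\bar1=0$.

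\subsection{Polylipschitz forms and their convergence}
Two homogeneous polylipschitz functions defined near $x$ have the same \emph{germ} at $x$ if their restrictions to some open neighborhood of $x$ coincide. Let $\omega$ assign to each $x\in X$ a germ $\omega(x)$ at $x$. We say that $P\in\hPoly^k(U)$ \emph{represents $\omega$ on $U$} if $\omega(x)$ is the germ of $P$ at $x$ for every $x\in U$. We say the same of a sequence $(\pi^j)$ with $\sum_jL(\pi^j)<\infty$ and $\sum_j\bar\jmath(\pi^j)=P$.

A \emph{polylipschitz $k$-form} is an $\omega$ that can be represented near each point; equivalently, it is a continuous section of the \'etal\'e space of germs. Its support is the closure of $\{x:\omega(x)\ne0\}$, and $\hG^k_c(X)$ is the vector space of forms with compact support. For $\pi\in\sD^k(X)$, the form $\bar\iota(\pi)$ is the one represented on $X$ by $\bar\jmath(\pi)$.

The last two operators in \eqref{eq:ops} commute with restrictions, so they act on germs and on forms. The product $\varphi\omega$ is bilinear, vanishes outside $\spt\varphi$, and equals $\omega$ if $\varphi=1$ near $\spt\omega$.

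The next definition combines \cite[Definitions 4.6, 4.7 and 5.7]{PS}.

\begin{definition}\label{def:conv}
We write $P^n\to0$ in $\hPoly^k(U)$ if the $P^n$ have lifts to $\Poly^k(U)$ which, for any compact sets $V_0,\ldots,V_k\subset U$, can be written as $\sum_j\pi_0^{j,n}\otimes\cdots\otimes\pi_k^{j,n}$ with
\[
\sum_j\sup_nL(\pi^{j,n})<\infty,\qquad
\lim_{n\to\infty}\sum_j\prod_{l=0}^k\|\pi_l^{j,n}|_{V_l}\|_\infty=0.
\]
We write $\omega_n\to0$ in $\hG^k_c(X)$ if the $\omega_n$ are supported in one compact set and there are a locally finite cover $\cU$ of $X$ by precompact open sets and representatives $P^n_U$ of $\omega_n$ on the sets $U\in\cU$ such that
\[
P^n_U|_{U\cap V}=P^n_V|_{U\cap V}\quad\text{and}\quad P^n_U\to0\text{ in }\hPoly^k(U)\qquad(U,V\in\cU).
\]
Finally, $\omega_n\to\omega$ means $\omega_n-\omega\to0$.
\end{definition}

\subsection{Expansions}

\begin{definition}
An \emph{expansion of $\omega\in\hG^k_c(X)$ in $K$} is a sequence $(\pi^j)$ in $\LIP_K(X)^{k+1}$, with $\sum_jL(\pi^j)<\infty$, that represents $\omega$ on all of $X$.
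\end{definition}

Finite sequences are padded with zeros. Interlacing expansions of finitely many forms gives an expansion of their sum, in the union of the compact sets. Multiplying every $\pi_0^j$ by $t\in\R$ gives an expansion of $t\omega$.

\begin{proposition}\label{prop:exp}
Let $\omega,\omega_n\in\hG^k_c(X)$.
\begin{itemize}
\item[(a)] If $(\pi^j)$ represents $\omega$ on $U$ and $\varphi\in\LIP_c(U)$, then $(c_\varphi(\pi^j))$ is an expansion of $\varphi\omega$.
\item[(b)] The form $\omega$ has an expansion.
\item[(c)] We have $\omega_n\to0$ if and only if the $\omega_n$ have expansions $(\pi^{j,n})_j$ in a common compact set such that
\begin{equation}\label{eq:conv}
\sum_j\sup_nL(\pi^{j,n})<\infty,\qquad\lim_{n\to\infty}\sum_j\|\pi^{j,n}\|_\infty=0.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:cut}, $\sum_jL(c_\varphi(\pi^j))<\infty$. On an open neighborhood of $\spt\varphi$ where $\chi=1$, the series $\sum_j\bar\jmath(c_\varphi(\pi^j))$ agrees term by term with $\sum_j\varphi\,\bar\jmath(\pi^j)$. On $X\setminus\spt\varphi$ all its terms restrict to zero. So it represents $\varphi\omega$ on both sets, and these cover $X$.

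(b) Cover $\spt\omega$ by open sets on which $\omega$ is represented, and take a partition of unity $(\varphi_i)$ for $\spt\omega$. Then $\omega=\sum_i\varphi_i\omega$, and each summand has an expansion by (P1) and (a).

(c) Suppose that $\omega_n\to0$, with cover $\cU$. A partition of unity for a compact set containing all the supports gives $\omega_n=\sum_i\varphi_i\omega_n$. Since interlacing preserves \eqref{eq:conv}, it suffices to expand $\varphi\omega_n$ for one $\varphi\in\LIP_c(U)$, $U\in\cU$. Let $\chi$ be the function in the definition of $c_\varphi$, and take the tuples of Definition \ref{def:conv} for $V_0=\cdots=V_k=\spt\chi$. Their images under $c_\varphi$ are expansions of the forms $\varphi\omega_n$ in $\spt\chi$ by (a), and satisfy \eqref{eq:conv} by \eqref{eq:cut}.

Conversely, suppose that expansions in $K$ satisfy \eqref{eq:conv}. Then $\spt\omega_n\subset K$. Let $\cU$ be any locally finite cover of $X$ by precompact open sets; one exists because metric spaces are paracompact. The tensors $P^n_U=\sum_j\bar\jmath(\pi^{j,n}|_U)$ agree on overlaps, being restrictions of one tensor, and the tuples $\pi^{j,n}|_U$ show that $P^n_U\to0$.
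\end{proof}

\begin{corollary}\label{cor:iota}
The map $\bar\iota$ is multilinear, local and sequentially continuous. If $(\pi^j)$ is an expansion of $\omega$, then $\sum_{j\le n}\bar\iota(\pi^j)\to\omega$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Multilinearity is inherited from $\bar\jmath$. If some $\pi_l$ with $l\ge1$ is constant on an open set $U\supset\spt\pi_0$, then $\bar\jmath(\pi)$ restricts to zero on $U$ and on $X\setminus\spt\pi_0$, so $\bar\iota(\pi)=0$.

Let $\pi^n\to\pi$ in $\sD^k(X)$. Multiply all entries by a function in $\LIP_c(X)$ equal to $1$ near a compact set containing every $\spt\pi_0^n$. By locality this changes neither $\bar\iota(\pi^n)$ nor $\bar\iota(\pi)$. The entries now lie in one space $\LIP_K(X)$, are bounded there by \eqref{eq:product}, and converge uniformly. Hence the $k+1$ tuples
\[
(\pi_0,\ldots,\pi_{l-1},\,\pi^n_l-\pi_l,\,\pi^n_{l+1},\ldots,\pi^n_k),\qquad 0\le l\le k,
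\]
form expansions of $\bar\iota(\pi^n)-\bar\iota(\pi)$ that satisfy \eqref{eq:conv}.

For the last claim, replace the tuples $\pi^j$ with $j\le n$ by zero. This gives expansions of $\omega-\sum_{j\le n}\bar\iota(\pi^j)$, and they satisfy \eqref{eq:conv} because $\sum_jL(\pi^j)<\infty$.
\end{proof}

\section{Duality of currents and forms -- Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:ehrling}, the series \eqref{eq:formula} converges absolutely for every expansion. The next lemma shows that its sum depends only on the form.

\begin{lemma}\label{lem:zero}
If $T\in\sD_k(X)$ and $(\pi^j)$ is an expansion of the zero form in $K$, then $\sum_jT(\pi^j)=0$.
\end{lemma}

\begin{proof}
All germs of $P=\sum_j\bar\jmath(\pi^j)$ vanish, so the open sets $U$ with $P|_U=0$ cover $X$. Fix such a set and $\varphi\in\LIP_c(U)$. The multilinear functional $T\circ c_\varphi$ is bounded by Lemma \ref{lem:ehrling} and \eqref{eq:cut}. By locality it vanishes when one of its last $k$ arguments is constant. Thus (P2) gives $T\circ c_\varphi=A\circ\bar\jmath$ with $A$ a bounded linear functional on $\hPoly^k(U)$. Using locality once more,
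\[
\sum_jT(\varphi\pi_0^j,\pi_1^j,\ldots,\pi_k^j)=\sum_jT(c_\varphi(\pi^j|_U))=A(P|_U)=0.
\]
Add these identities as $\varphi$ runs through a partition of unity for $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Define $\widehat T(\omega)$ by \eqref{eq:formula}, where $(\pi^j)$ is any expansion of $\omega$. Two expansions of $\omega$ combine to an expansion of $\omega-\omega$, so by Lemma \ref{lem:zero} they give the same value. By interlacing and scaling, $\widehat T$ is linear, and it depends linearly on $T$.

Let $\pi\in\sD^k(X)$, and let $\chi\in\LIP_c(X)$ equal $1$ near $\spt\pi_0$. Since $\bar\iota$ is local, the single tuple $(\pi_0,\chi\pi_1,\ldots,\chi\pi_k)$ is an expansion of $\bar\iota(\pi)$. Since $T$ is local, it follows that $\widehat T(\bar\iota(\pi))=T(\pi)$.

If $\omega_n\to0$, take expansions as in Proposition \ref{prop:exp}(c). For each $\varepsilon>0$, Lemma \ref{lem:ehrling} gives
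\begin{equation}\label{eq:sum}
|\widehat T(\omega_n)|\le\varepsilon\sum_jL(\pi^{j,n})+C\sum_j\|\pi^{j,n}\|_\infty,
\end{equation}
with $C$ independent of $n$. The first sum is bounded in $n$ and the second tends to zero. As $\varepsilon$ is arbitrary, $\widehat T(\omega_n)\to0$. Thus $\widehat T\in\hG^k_c(X)^*$.

Conversely, let $S\in\hG^k_c(X)^*$. By Corollary \ref{cor:iota}, $T=S\circ\bar\iota$ is a current, and
\[
S(\omega)=\sum_jS(\bar\iota(\pi^j))=\widehat T(\omega)
\]
whenever $(\pi^j)$ is an expansion of $\omega$. So $S\mapsto S\circ\bar\iota$ and $T\mapsto\widehat T$ are mutually inverse, which proves both uniqueness and bijectivity.

(2) Let $(\pi^j)$ be an expansion of $\omega$ in $K$. The $T_i$ are bounded multilinear functionals on $\LIP_K(X)^{k+1}$ and converge pointwise. The Banach--Steinhaus theorem, applied in one variable at a time, gives $C'<\infty$ with $|T_i(\pi^j)|\le C'L(\pi^j)$ for all $i$ and $j$. By dominated convergence, $\sum_jT_i(\pi^j)\to\sum_jT(\pi^j)$.

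(3) Let $(\pi^j)$ be an expansion of $\omega\in\hG^{k-1}_c(X)$ in $K$, and let $\chi\in\LIP_c(X)$ equal $1$ near $K$. By \eqref{eq:ops}, the tuples $(\chi,\pi^j)$ form an expansion of $\chi\,\bar d\omega$. This form equals $\bar d\omega$, because $\spt\bar d\omega\subset\spt\omega\subset K$. Therefore
\[
\widehat T(\bar d\omega)=\sum_jT(\chi,\pi^j)=\sum_j\partial T(\pi^j)=\widehat{\partial T}(\omega).\qedhere
\]
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{A weaker convergence}
To conclude from \eqref{eq:sum} we only need the bound $\sup_n\sum_jL(\pi^{j,n})<\infty$, and not a summable majorant. Hence the dual of $\hG^k_c(X)$ is still $\sD_k(X)$ if the first condition in \eqref{eq:conv} is relaxed to this bound.

\subsection{The mass estimate}
A current $T$ has \emph{locally finite mass} if there is a Radon measure $\mu$ such that $|T(\pi)|\le\prod_{l\ge1}\Lip(\pi_l)\int|\pi_0|\ud\mu$ for all $\pi\in\sD^k(X)$; the least such measure is $\|T\|$. Let $\|\omega\|_x$ be the infimum of the numbers
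\[
\sup_{y\in U}\sum_j|\pi_0^j(y)|\prod_{l\ge1}\Lip(\pi^j_l)
\]
over all open $U\ni x$ and all sequences $(\pi^j)$ representing $\omega$ on $U$. The pointwise norm of \cite[Definition 8.1]{PS} is an infimum of numbers of this form, so it is no smaller. Thus the following statement contains \cite[Theorem 1.2]{PS}.

\begin{corollary}
If $T\in\sD_k(X)$ has locally finite mass and $\omega\in\hG^k_c(X)$, then
\[
|\widehat T(\omega)|\le\int_X\|\omega\|_x\ud\|T\|(x).
\]
\end{corollary}

\begin{proof}
The function $x\mapsto\|\omega\|_x$ is finite, upper semicontinuous and zero outside $\spt\omega$. It is therefore the limit of a decreasing sequence of nonnegative functions $g\in C_c(X)$ that strictly exceed it on $\spt\omega$. It suffices to show that $|\widehat T(\omega)|\le\int g\ud\|T\|$ for each such $g$.

Every point of $\spt\omega$ has an open neighborhood $U$ on which $\omega$ is represented by a sequence $(\pi^j)$ with $\sum_j|\pi_0^j|\prod_{l\ge1}\Lip(\pi_l^j)\le g$ on $U$. By McShane's theorem and truncation, $\pi_l^j$ has a bounded extension $\tilde\pi_l^j$ to $X$ with the same Lipschitz constant. For $0\le\varphi\in\LIP_c(U)$, Proposition \ref{prop:exp}(a) and locality give
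\[
|\widehat T(\varphi\omega)|=\Big|\sum_jT(\varphi\pi_0^j,\tilde\pi_1^j,\ldots,\tilde\pi_k^j)\Big|\le\int_X\varphi g\ud\|T\|.
\]
Add these inequalities as $\varphi$ runs through a partition of unity for $\spt\omega$.
\end{proof}

\end{document}
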